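# A short proof of ℓ²-approximation by rational representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerrero Sánchez and Souza proved that the normalised cohomology of a subgroup of $\mathrm{SL}_2(\mathbb C)^n$, with coefficients in large irreducible representations, converges to a twisted $\ell^2$-Betti number. They obtained an error term on a subgroup of finite index. We give a short proof whose core consists of the Stone–Weierstrass theorem, Taylor's formula and the Leibniz rule. It gives the error term for the group itself, and it works for every semisimple group.

## 1. Results

Let $G=\mathrm{SL}_2^n$, with centre $Z=\{\pm1\}^n$. Let $W_\lambda$ be its irreducible representation of highest weight $\lambda=(\lambda_1,\dots,\lambda_n)$. We always assume $\min\lambda:=\min_i\lambda_i\ge1$.

Suppose an algebra acts on a finite-dimensional space $V\neq0$. For an $r\times s$ matrix $A$ over the algebra and an element $x$ of it, put
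$$\operatorname{rk}_VA=\frac{\operatorname{rank}(A\colon V^s\to V^r)}{\dim V},\qquad \operatorname{null}_Vx=1-\operatorname{rk}_Vx .$$

Let $\phi$ be a character of a finite central subgroup of a group $\Gamma$, extended by zero to $\Gamma$. It defines a trace on $\mathbb C\Gamma$. The associated von Neumann rank is $\operatorname{rk}_\phi A=\sigma((0,\infty))$, where $\sigma$ is the spectral measure of $A^*A$: the compactly supported measure with moments $\phi(\operatorname{Tr}((A^*A)^j))$. This rank depends only on the moments. It is therefore unchanged if we extend $\phi$ to a larger group, or lift $A$ and $\phi$ along a surjection. The trivial central subgroup gives the usual von Neumann rank $\operatorname{rk}_\Gamma$.

If $\Gamma$ is of type $FP_\infty$ over $\mathbb C$, resolve $\mathbb C$ by free left modules $(\mathbb C\Gamma)^{n_i}$ with boundary matrices $A_i$, where $A_0=0$. Kionke's $\phi$-Betti numbers [Ki] are
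$$b_i^\phi(\Gamma)=n_i-\operatorname{rk}_\phi A_i-\operatorname{rk}_\phi A_{i+1}.$$

**Theorem A.** *Let $\chi$ be a character of $Z$, let $\phi$ be its extension by zero to $G(\mathbb C)$, and let $A$ be a matrix over the group algebra of $G(\mathbb C)$. As $W_\lambda$ ranges over the irreducible representations with central character $\chi$,*
$$\operatorname{rk}_{W_\lambda}A=\operatorname{rk}_\phi A+O(1/\min\lambda).$$

**Theorem B.** *Let $\bar G$ be a quotient of $G(\mathbb C)$ by a subgroup of $Z$, and let $\Gamma\le\bar G$ be of type $FP_\infty$ over $\mathbb C$. Let $\psi$ be a character of $\Gamma\cap Z(\bar G)$, and let $\phi$ be its extension by zero to $\Gamma$. Fix $i$. As $W_\lambda$ ranges over the irreducible representations of $\bar G$ inducing $\psi$,*
$$\frac{\dim H^i(\Gamma,W_\lambda)}{\dim W_\lambda}=b_i^\phi(\Gamma)+O(1/\min\lambda).$$

*Proof that A implies B.* Applying $\operatorname{Hom}_\Gamma(-,W_\lambda)$ to the resolution shows that the left side equals $n_i-\operatorname{rk}_{W_\lambda}A_i-\operatorname{rk}_{W_\lambda}A_{i+1}$. Lift both matrices to $G(\mathbb C)$. If $\chi$ is the central character of $W_\lambda$, its extension by zero agrees with the pullback of $\phi$ on the preimage of $\Gamma$. Apply Theorem A to each of the finitely many $\chi$ that occur. ∎

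### Previous work

Fu [Fu] proved the sharp upper bound for the dimension of spaces of Bianchi cusp forms of growing weight, and corresponding bounds for congruence subgroups over other number fields. Guerrero Sánchez and Souza [GS, Theorems 1.3 and 6.1] proved Theorems A and B with error $o(1)$, and with error $O(1/\min\lambda)$ after passing to a subgroup of finite index. They conjectured both theorems for all semisimple groups.

Theirs is the best result, and the only proof, that I know. I could not search the literature, and references other than [GS] are from memory.

Their proof has two heavy parts. The first bounds the kernel on $W_\lambda$ of an element of an Iwasawa algebra. It quotes Fu's multiplicity theorem for completed enveloping algebras, and the theorems of Ardakov and Wadsley on microlocalisation and faithfulness of Verma modules [AW1, AW2]. The second part returns from a finite-index subgroup to $\Gamma$. It uses von Neumann factors, affiliated operators, $*$-regular closures and ultraproducts.

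### What is new

1. Two short lemmas (Lemmas 1 and 2) replace the first part, including the theorems it quotes. No enveloping algebra appears.
2. Lemma 1 also shows that a certain Noetherian ring is prime. Goldie's theorem then replaces the second part, and no passage to a finite-index subgroup is needed in the statement.
3. The same proof gives Theorems A and B for every semisimple group, which proves the conjectures of [GS]. This is checked in §5, which is not needed for $\mathrm{SL}_2^n$.

The passage to a $p$-adic group follows Farkas–Linnell [FL] and [GS]. The idea of reducing from matrices to single elements is in [Fu] and [GS]. Lemma 1 is a uniform analogue of the faithfulness theorem of [AW2], with a different proof. Lemma 2 adapts the dominant-coefficient idea of Strassmann's theorem. Lemma 4 is due to Harris [H], and we include a proof. For primeness of Iwasawa algebras by other methods, see [AB].

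### Standard facts used

None of the following concerns the representations $W_\lambda$. The proof in [GS] also relies on the first three.

* **Cassels [C].** Every finitely generated subring of $\mathbb C$ embeds in $\mathbb Z_p$ for some prime $p$.

* **Lück approximation** ([L] for rational and [JZ] for complex coefficients). Let $\Gamma_k$ be a descending chain of finite-index normal subgroups of a finitely generated group $\Gamma$, with trivial intersection. Then $\operatorname{rk}_{\mathbb C[\Gamma/\Gamma_k]}B\to\operatorname{rk}_\Gamma B$ for every matrix $B$ over $\mathbb C\Gamma$.

* **Lazard** [DDMS, Chapters 7 and 8]. For odd $p$, the group $U=\ker(G(\mathbb Z_p)\to G(\mathbb F_p))$ is a uniform pro-$p$ group of dimension $D=\dim G$. Hence $\mathbb Z_p[[U]]$ is left and right Noetherian. The filtration of $\mathbb F_p[[U]]$ by powers of the augmentation ideal is separated, with graded ring $\mathbb F_p[X_1,\dots,X_D]$. Here $X_i$ is the symbol of $u_i-1$, for topological generators $u_1,\dots,u_D$ of $U$.

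* **Stone–Weierstrass** (Kaplansky [Ka]). Let $X$ be a profinite space and $E$ a complete non-archimedean field. A unital $E$-subalgebra of $C(X,E)$ that separates points is uniformly dense.

* **Goldie** [MR, §2.3]. A prime ring that is left and right Noetherian has a two-sided ring of fractions with respect to its regular elements (non-zero-divisors). This ring of fractions is a matrix ring over a division ring.

## 2. The $p$-adic setting

Fix $\chi$ and an $r\times s$ matrix $A$ as in Theorem A. Call $\lambda$ *admissible* if $W_\lambda$ has central character $\chi$. There are admissible weights with $\min\lambda$ arbitrarily large.

Let $\Gamma$ now be the group generated by $Z$ and the support of $A$, and put
$$e=\frac1{\#Z}\sum_{\zeta\in Z}\chi(\zeta)^{-1}\zeta .$$
This is a central projection, and $\phi(g)$ is $\#Z$ times the coefficient of $1$ in $eg$. Hence $\operatorname{rk}_\phi A=\#Z\cdot\operatorname{rk}_\Gamma(eA)$.

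Choose a finitely generated ring $S\subset\mathbb C$ with $\Gamma\subset G(S)$ that contains $1/(2\,\#Z)$, the values of $\chi$ and the coefficients of $A$. Embed $S$ in some $\mathbb Z_p$. Then $p\nmid2\,\#Z$, and $\Gamma$ becomes a subgroup of $H=G(\mathbb Z_p)$. Each $W_\lambda$ is defined over $\mathbb Q$, and field embeddings preserve the rank of a matrix. So from now on we take all representations over $\mathbb Q_p$.

For $k\ge1$ put
$$U_k=\ker\big(H\to G(\mathbb Z/p^k)\big),\qquad U=U_1,\qquad V_k=e\,\mathbb Q_p[H/U_k].$$
Since $Z\cap U=1$, we have $\dim V_k=\#(H/U_k)/\#Z$. As a $\Gamma$-module, $\mathbb Q_p[H/U_k]$ is a multiple of the regular representation of $\Gamma/(\Gamma\cap U_k)$. Lück approximation applied to $eA$ therefore gives
$$\operatorname{rk}_\phi A=\lim_{k\to\infty}\operatorname{rk}_{V_k}A.\tag{1}$$

### Measures

Let $\Lambda(H)=\mathbb Z_p[[H]][1/p]$. This is the convolution algebra of bounded $\mathbb Q_p$-valued measures on $H$. The norm $\|\mu\|$ is the maximum of $|\mu(C)|$ over all cosets $C$ of the groups $U_k$. A continuous function $F$ from $H$ to a $p$-adic Banach space has an integral, and
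$$\Big|\int F\,d\mu\Big|\le\|\mu\|\sup|F| .$$
The formula $\mu v=\int hv\,d\mu(h)$ makes $V_k$ and $W_\lambda$ into $\Lambda(H)$-modules. The measures supported on $U$ form the subalgebra $\Lambda(U)$.

### A model for $W_\lambda$

Let $z=(z_1,\dots,z_d)$ be variables, with $d=n$ until §5. The Gauss norm of a polynomial is the largest absolute value of its coefficients. Let $E$ be the completion of $\mathbb Q_p(z)$ for this norm, and let $\mathcal O$ be its valuation ring. The maximal ideal is $p\mathcal O$ and the residue field is $\mathbb F_p(z)$.

The derivations $\partial_i=\partial/\partial z_i$ satisfy
$$|\partial_ia|\le|a|.\tag{2}$$
This is clear for polynomials and follows for rational functions from the quotient rule. So the $\partial_i$ extend to $E$ and satisfy (2) there. We use multi-index notation, with $\deg\alpha=\sum_i\alpha_i$.

Realise $W_\lambda$ as the polynomials in $\mathbb Q_p[z]$ of degree at most $\lambda_i$ in $z_i$. An element $h\in H$ with components $\left(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\right)$ acts by
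$$hf=j_\lambda(h)\,f(z\cdot h),\tag{3}$$
where
$$(z\cdot h)_i=\frac{a_iz_i+c_i}{b_iz_i+d_i},\qquad j_\lambda(h)=\prod_i(b_iz_i+d_i)^{\lambda_i}.$$

We use only the following properties of this model.

* **(M1)** We have $j_\lambda(h)\in\mathcal O^\times$, $z\cdot h\in\mathcal O^d$ and $z\cdot1=z$. Modulo $p^k$, both $j_\lambda(h)$ and $z\cdot h$ depend only on $hU_k$.
* **(M2)** We have $z\cdot h=z\cdot h'$ if and only if $hZ=h'Z$. For admissible $\lambda$ and $\zeta\in Z$, we have $j_\lambda(\zeta h)=\chi(\zeta)j_\lambda(h)$.
* **(M3)** Fix $N$. For $\min\lambda$ large there is a space of polynomials $W'$, containing $1$, such that $z^\gamma W'\subset W_\lambda$ whenever $\deg\gamma\le N$, and $\dim W'/\dim W_\lambda=1-O_N(1/\min\lambda)$.

Property (M1) holds because $|b_iz_i+d_i|=1$. Property (M2) holds because a Möbius transformation determines its matrix in $\mathrm{SL}_2$ up to sign. For (M3) take $W'=W_{\lambda-(N,\dots,N)}$. The ratio of dimensions is then $\prod_i\big(1-N/(\lambda_i+1)\big)$.

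## 3. A nonzero measure has a small kernel

For $\mu\in\Lambda(H)$ define a linear map $\mu_\lambda\colon\mathbb Q_p[z]\to E$ by
$$\mu_\lambda f=\int_H j_\lambda(h)f(z\cdot h)\,d\mu(h).$$
On $W_\lambda$ this is the action of $\mu$. We first bound $\mu_\lambda$ away from zero, uniformly in $\lambda$.

**Lemma 1.** *Let $\mu\in\Lambda(H)$ satisfy $e\mu\ne0$. There are a finite set $M$ of monomials and a constant $c>0$ such that $\max_{f\in M}|\mu_\lambda f|\ge c$ for every admissible $\lambda$.*

*Proof.* By (M2), $(e\mu)_\lambda=\mu_\lambda$. So we may assume that $\mu=e\mu$, and also that $\|\mu\|=1$. Then $\mu(\zeta C)=\chi(\zeta)^{-1}\mu(C)$ for all $\zeta\in Z$ and all cosets $C$, so the measure $j_\lambda\,d\mu$ is $Z$-invariant.

Choose a coset $C=h_0U_k$ with $|\mu(C)|=1$. Its translates under $Z$ are disjoint. The coordinates of $z\cdot h$ are continuous $E$-valued functions on $H/Z$ that separate points. By Stone–Weierstrass there are a finite set $M$ of monomials and coefficients $c_f\in E$ such that
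$$\sum_{f\in M}c_f\,f(z\cdot h)\equiv\mathbf 1_{ZC}(h)\pmod{p\mathcal O}\qquad\text{for all }h\in H.$$
These choices do not involve $\lambda$. Multiply by $j_\lambda(h)$ and integrate. By (M1),
$$\sum_{f\in M}c_f\,\mu_\lambda f\equiv\int_{ZC}j_\lambda\,d\mu=\#Z\int_Cj_\lambda\,d\mu\equiv\#Z\cdot j_\lambda(h_0)\,\mu(C)\pmod{p\mathcal O}.$$
The right side is a unit, so $c=1/\max_f|c_f|$ works. ∎

The next lemma says that the kernel of a differential operator of infinite order is controlled by its dominant term. Write $\prec$ for the lexicographic order on multi-indices and $\le$ for the componentwise order.

**Lemma 2.** *Let $P=\sum_\alpha a_\alpha\partial^\alpha\colon\mathbb Q_p[z]\to E$, where the $a_\alpha\in E$ tend to $0$ and are not all zero. Let $\nu$ be the $\prec$-last index for which $|a_\nu|$ is maximal. Let $W,W'\subset\mathbb Q_p[z]$ be finite-dimensional subspaces with $z^\gamma W'\subset W$ for all $\gamma\le\nu$. Then*
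$$\dim\ker(P|_W)\le\dim W-\dim W'.$$

*Proof.* Take new variables $w=(w_1,\dots,w_d)$. For a subspace $X\subset\mathbb Q_p[z]$, let $X_E\subset E[w]$ be the $E$-span of $\{f(w):f\in X\}$. Then $\dim_EX_E=\dim X$. Put $K=\ker(P|_W)$. Both $K_E$ and $(w-z)^\nu W'_E$ lie in $W_E$, so it suffices to show that they intersect in $0$.

For $f\in E[w]$, let $f^{(\delta)}\in E$ be the value of $\partial_w^\delta f$ at $w=z$. Define $E$-linear forms on $E[w]$ by the finite sums
$$T_\beta(f)=\sum_\alpha\sum_{\gamma\le\beta}\binom\beta\gamma\,(\partial^\gamma a_\alpha)\,f^{(\alpha+\beta-\gamma)}.$$
If $f$ has coefficients in $\mathbb Q_p$, the Leibniz rule gives $T_\beta(f)=\partial^\beta\big(P(f(z))\big)$. So every $T_\beta$ vanishes on $K_E$.

Now let $f\neq0$ be divisible by $(w-z)^\nu$. Let $\delta$ be the $\prec$-first index for which $|f^{(\delta)}|$ is maximal. Since $f^{(\delta)}\neq0$, divisibility gives $\delta=\nu+\beta$ with $\beta\ge0$. The term of $T_\beta(f)$ with $(\alpha,\gamma)=(\nu,0)$ is $a_\nu f^{(\delta)}\neq0$. In every other term, (2) and maximality give
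$$|\partial^\gamma a_\alpha|\le|a_\nu|\qquad\text{and}\qquad|f^{(\alpha+\beta-\gamma)}|\le|f^{(\delta)}|.$$
If $\alpha\succ\nu$, the first inequality is strict. Otherwise $\alpha+\beta-\gamma\prec\delta$, and the second is strict. By the ultrametric inequality $T_\beta(f)\ne0$, so $f\notin K_E$. ∎

**Proposition 3.** *If $0\ne\mu\in\Lambda(U)$, then $\operatorname{null}_{W_\lambda}\mu=O(1/\min\lambda)$ for admissible $\lambda$.*

*Proof.* Taylor's formula for polynomials gives $\mu_\lambda=\sum_\alpha a_\alpha\partial^\alpha$, where
$$a_\alpha=\int_Uj_\lambda(u)\,\frac{(z\cdot u-z)^\alpha}{\alpha!}\,d\mu(u).$$
By (M1), $z\cdot u\equiv z\pmod p$. Also $v_p(\alpha!)\le\deg\alpha/(p-1)\le\deg\alpha/2$. Hence
$$|a_\alpha|\le\|\mu\|\,p^{-\deg\alpha/2}.$$

The restriction of $e\mu$ to $U$ is $\mu/\#Z\neq0$, so Lemma 1 applies. For a monomial $f$ we have $|\mu_\lambda f|\le\max_\alpha|a_\alpha|$. Therefore $\max_\alpha|a_\alpha|\ge c$, and the index $\nu$ of Lemma 2 satisfies
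$$c\le|a_\nu|\le\|\mu\|\,p^{-\deg\nu/2}.$$
So $\deg\nu\le N$ for some $N$ independent of $\lambda$. For large $\min\lambda$, apply Lemma 2 with $W=W_\lambda$ and the space $W'$ of (M3). For bounded $\min\lambda$ the claim is trivial. ∎

We also need the corresponding fact for finite quotients.

**Lemma 4** (Harris). *If $0\ne\mu\in\Lambda(U)$, then $\operatorname{null}_{V_k}\mu\to0$.*

*Proof.* The module $V_k$ is a summand, of relative dimension $1/\#Z$, of a free $\mathbb Q_p[U/U_k]$-module. So it suffices to treat $\mathbb Q_p[U/U_k]$, which has dimension $q^D$ with $q=p^{k-1}$.

Scale $\mu$ to have norm $1$, and let $\bar\mu\ne0$ be its image in $\mathbb F_p[[U]]$. Reduction modulo $p$ can only increase the nullity. The cokernel of $\bar\mu$ on $\mathbb F_p[U/U_k]$ is the quotient of $\mathbb F_p[[U]]$ by an open right ideal that contains $\bar\mu$ and every $(u_i-1)^q=u_i^q-1$. Passing to graded rings, its dimension is at most that of
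$$\mathbb F_p[X_1,\dots,X_D]\big/\big(X_1^q,\dots,X_D^q,\ \operatorname{gr}\bar\mu\big).$$
Let $X^\kappa$ be the leading monomial of $\operatorname{gr}\bar\mu$. This quotient is spanned by the monomials that have all exponents less than $q$ and are not divisible by $X^\kappa$. There are at most $(\deg\kappa)\,q^{D-1}=o(q^D)$ of these. ∎

## 4. Proof of Theorem A

Let $R=e\Lambda(H)$, a ring with identity $e$. The $V_k$ and the admissible $W_\lambda$ are $R$-modules, and on them $A$ acts as the matrix $eA$ over $R$.

**Lemma 5.** *There are a number $\theta$ and a nonzero $\mu\in\Lambda(U)$ such that every finite-dimensional $R$-module $V\ne0$ satisfies*
$$|\operatorname{rk}_VA-\theta|\le(r+s)\operatorname{null}_V\mu .$$

*Proof.* *Step 1: $R$ is Noetherian and prime.* The ring $R$ is finitely generated as a module over $\Lambda(U)$ on each side, so it is Noetherian.

Let $a,b\in R$ be nonzero. By (M3), some admissible $W_\lambda$ contains the monomials that Lemma 1 provides for $a$ and for $b$. Then $aW_\lambda\ne0$ and $bW_\lambda\neq0$. Since $H$ is Zariski dense in $G$, the $R$-module $W_\lambda$ is simple. So $aRbW_\lambda=aW_\lambda\ne0$, and $R$ is prime.

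*Step 2: clearing denominators.* By Goldie's theorem, the ring of fractions $Q$ of $R$ is a ring of $m\times m$ matrices over a division ring. Let $B$ be the block diagonal sum of $m$ copies of $eA$. The sum of $m$ copies of any finitely generated $Q$-module is free. So the image of $B$ over $Q$ is free, of some rank $t\le mr$. All injections and surjections of $Q$-modules split, so there are matrices over $Q$ with
$$B=XY,\qquad X'BY'=I_t,$$
where $X$ has $t$ columns.

Choose regular $x,y\in R$ such that $xX$, $xX'$, $Yy$ and $Y'y$ have entries in $R$. Put $v=xy$. Then
$$xBy=(xX)(Yy),\qquad(xX')\,B\,(Y'y)=vI_t .$$
Let $\varepsilon=\operatorname{null}_Vv$. Both $\operatorname{null}_Vx$ and $\operatorname{null}_Vy$ are at most $\varepsilon$, so the two identities give
$$\operatorname{rk}_VB-m(r+s)\varepsilon\le t,\qquad t(1-\varepsilon)\le\operatorname{rk}_VB .$$
Since $\operatorname{rk}_VB=m\operatorname{rk}_VA$, we obtain $|\operatorname{rk}_VA-\theta|\le(r+s)\varepsilon$ with $\theta=t/m$.

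*Step 3: replacing $v$ by a measure on $U$.* As $R$ is a Noetherian left $\Lambda(U)$-module, the powers of $v$ satisfy a relation
$$\mu_0e+\mu_1v+\dots+\mu_lv^l=0$$
with $\mu_i\in\Lambda(U)$ not all zero. Since $v$ is regular, we may cancel powers of $v$ on the right and assume $\mu_0\ne0$. Every vector killed by $v$ is then killed by $\mu_0$. So $\varepsilon\le\operatorname{null}_V\mu_0$, and we take $\mu=\mu_0$. ∎

*Proof of Theorem A.* Take $V=V_k$ in Lemma 5 and let $k\to\infty$. By Lemma 4 and (1), $\theta=\operatorname{rk}_\phi A$. Now take $V=W_\lambda$ and apply Proposition 3. ∎

This proves Theorem B as well, and with it the main theorem of [GS].

## 5. All semisimple groups

**Theorem C.** *Theorems A and B hold for every simply connected semisimple complex group $G$ with centre $Z$, where the $\lambda_i$ are the coordinates of $\lambda$ in the basis of fundamental weights.*

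Every connected semisimple complex group occurs as a quotient $\bar G$ of such a group.

*Proof.* Regard $G$ as a Chevalley group scheme over $\mathbb Z$. Lazard's results hold for it as stated. We used $G=\mathrm{SL}_2^n$ only to construct a model (3) satisfying (M1)–(M3), so it remains to construct such a model in general. We use the standard structure theory in [Ja, II.1–II.2].

Let $B^-$ be the negative Borel subgroup and $N^+$ the positive unipotent subgroup. Choose root coordinates $\mathbf n\colon\mathbb A^d\xrightarrow{\sim}N^+$ over $\mathbb Z$. Multiplication identifies $B^-\times N^+$ with an open subscheme of $G$, the big cell. By the Borel–Weil theorem, $W_\lambda$ is the space of regular functions $F$ on $G_{\mathbb Q_p}$ satisfying $F(bg)=\lambda(b)F(g)$ for $b\in B^-$, with $G$ acting by right translation. Restriction to $N^+$ embeds $W_\lambda$ in $\mathbb Q_p[z]$. Under these embeddings, $1\in W_\lambda$ is a highest weight vector and $W_\lambda W_{\lambda'}\subset W_{\lambda+\lambda'}$.

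*Formula (3) and (M1).* Let $h\in H$. The reduction modulo $p$ of $\mathbf n(z)\in G(\mathcal O)$ lies over the generic point of the flag variety $B^-\backslash G$ over $\mathbb F_p$. The same is then true of the reduction of $\mathbf n(z)h$, which therefore lies in the big cell. Since $\mathcal O$ is local and the big cell is open, there is a unique factorisation
$$\mathbf n(z)h=b(h)\,\mathbf n(z\cdot h),\qquad b(h)\in B^-(\mathcal O),\quad z\cdot h\in\mathcal O^d .$$
Put $j_\lambda(h)=\lambda(b(h))\in\mathcal O^\times$. Then (3) holds. Uniqueness of the factorisation over $\mathcal O/p^k$ gives (M1).

*(M2).* If $z\cdot h=z\cdot h'$, then $h$ and $h'$ agree at the generic point of the flag variety over $\mathbb Q_p$, and hence everywhere on it. The kernel of the action on the flag variety is $Z$, so $hZ=h'Z$. Conversely, for $\zeta\in Z$ we have $z\cdot(\zeta h)=z\cdot h$ and $b(\zeta h)=\zeta b(h)$.

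*(M3).* Let $\rho=(1,\dots,1)$. The big cell of $G_{\mathbb Q_p}$ is the non-vanishing locus of the highest weight vector $F_\rho\in W_\rho$, normalised to restrict to $1$ on $N^+$. Extend each $z_i$ to a left $B^-$-invariant function on the big cell. For some $l$, all the functions $z_iF_\rho^l$ are regular on $G$. This means that $1,z_1,\dots,z_d\in W_{l\rho}$.

For $\min\lambda>Nl$, put $W'=W_{\lambda-Nl\rho}$. Then $z^\gamma W'\subset W_\lambda$ whenever $\deg\gamma\le N$. For each of the $d$ positive roots $\alpha$ we have $\langle\lambda+\rho,\alpha^\vee\rangle\ge(\min\lambda)\langle\rho,\alpha^\vee\rangle$. So Weyl's dimension formula gives
$$\frac{\dim W'}{\dim W_\lambda}=\prod_{\alpha>0}\left(1-\frac{Nl\,\langle\rho,\alpha^\vee\rangle}{\langle\lambda+\rho,\alpha^\vee\rangle}\right)\ge1-\frac{dNl}{\min\lambda}.\qquad∎$$
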